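\documentclass[journal]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\w}{{\boldsymbol w}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\Cw}{{\mathbf C}_{\w}}
\newcommand{\hx}{{\hat{\x}}}
\newcommand{\hz}{{\hat{\z}}}
\newcommand{\hxls}{{\hx_{\mathrm{LS}}}}
\newcommand{\hxebm}{{\hx_{\mathrm{EBM}}}}
\newcommand{\E}[1]{E\!\left\{#1\right\}}
\newcommand{\epsi}{\epsilon_0}
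\newcommand{\epsmax}{\epsilon_{\max}}
\newcommand{\lamax}{\lambda_{\max}}

\begin{document}

\title{Blind Minimax Dominance by Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ellipsoidal blind minimax estimator of Ben-Haim and Eldar estimates a deterministic vector from linear measurements in colored Gaussian noise. Their main theorem states that its mean-squared error is below that of least squares at every parameter value, provided that the trace of a certain matrix exceeds four times its largest eigenvalue. We give a short, self-contained proof in which the estimator is never differentiated. Stein's lemma is replaced by a linear change of variables: the trace is the rate at which volume grows, and the largest eigenvalue is the highest rate of stretching. The proof covers every ellipsoid allowed in the original theorem, includes the case of equality, and lowers the constant from four to two for complex noise. The dominance theorems for the spherical and balanced estimators follow from the same argument.
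\end{abstract}

\section{Introduction}
\label{se:intro}

A basic task in statistics and signal processing is to recover a fixed vector $\x$ from measurements $\y=\bH\x+\w$, where $\bH$ is known and $\w$ is Gaussian noise of known covariance. The customary solution is the least-squares (LS) estimator, and the customary measure of quality is the mean-squared error (MSE). Since the MSE may vary with $\x$, estimators are compared over all parameter values at once. One estimator \emph{strictly dominates} another if its MSE is smaller for every $\x$.

Stein \cite{stein56} and James and Stein \cite{james61} showed that LS can be dominated when three or more parameters are observed in white noise. Baranchik added two principles on which we rely. First, a negative gain should be replaced by zero \cite{baranchik64}; for nonscalar gains, see also Berger and Bock \cite{bergerbock76}. Second, the constant in the James--Stein rule may be replaced by a suitably bounded nondecreasing function of the squared norm of the data \cite{baranchik70}. Extensions to colored noise were given by Bock \cite{bock75} and Berger \cite{berger76}, among others. The version closest to our setting is that of Tan \cite{tan15}.

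Ben-Haim and Eldar \cite{bme} arrived at LS-dominating rules by a different route. They fit an ellipsoid to the data, and then apply the linear minimax estimator for that ellipsoid \cite{pinsker80,eldar05}. Their main result \cite[Theorem~2]{bme} is a condition under which the resulting \emph{ellipsoidal blind minimax estimator} (EBME) strictly dominates LS. Their proof, which is the only one known to us, removes the truncation of the gains and then applies Stein's integration-by-parts lemma \cite{stein81} to each coordinate. Most of the work lies in computing, summing and bounding the derivatives of the estimator. This step is also delicate, since the formula for the EBME contains an index which jumps as the data vary.

In this paper, we prove the theorem without these derivatives. We observe that the scalar which controls the EBME has Baranchik's monotonicity property. We then show that monotonicity alone, combined with a dilation of the sample space, gives the inequality for which Stein's lemma was used. Not even the continuity of the estimator has to be checked, and no result of \cite{bme} or of the other works cited above is assumed.

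Section~\ref{se:bme} defines the estimator, and Section~\ref{se:ebme} proves the theorem. In Section~\ref{se:js}, the other LS-dominance theorems of \cite{bme} are obtained from the same proof. Section~\ref{se:discuss} compares the argument with earlier ones.

Vectors and matrices are set in boldface, and $(\cdot)^*$ is the conjugate transpose. We write $\|\x\|^2_{\mathbf M}=\x^*{\mathbf M}\x$ and $(c)_+=\max(c,0)$. The largest eigenvalue of ${\mathbf M}$ is $\lamax({\mathbf M})$, and $\MSE(\hx)=\E{\|\hx-\x\|^2}$.

\section{Blind Minimax Estimation}
\label{se:bme}

Let $\y=\bH\x+\w$, where $\bH$ has full column rank $m$ and $\w$ is a zero-mean Gaussian vector with positive definite covariance $\Cw$. We treat the real and complex models together, putting $\beta=1$ in the former and $\beta=2$ in the latter. As usual, complex Gaussian noise is circularly symmetric. With $\Q=\bH^*\Cw^{-1}\bH$, the LS estimator
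\begin{equation}
\hxls=\Q^{-1}\bH^*\Cw^{-1}\y
\end{equation}
is Gaussian with mean $\x$ and covariance $\Q^{-1}$. Its MSE is therefore $\epsi=\tr(\Q^{-1})$.

Fix any real number $b$. The EBME is obtained by taking the linear minimax estimator for the set $\{\x:\|\x\|^2_{\Q^b}\le s\}$ and substituting $s=\|\hxls\|^2_{\Q^b}$. The theorem of \cite{bme} is stated for the resulting closed form, which we take as the definition. Write $\Q=\V\diag(\sigma_1,\ldots,\sigma_m)\V^*$ with $\V$ unitary, and let
\begin{equation}
t_i=\sigma_i^{b/2},\qquad a_i=\sigma_i^{b/2-1},
\end{equation}
numbered so that $t_1\ge\cdots\ge t_m$. For $s>0$, put
\begin{equation}\label{eq:alpha}
\alpha_k(s)=\frac{\sum_{i>k}a_i}{s+\sum_{i>k}a_it_i},\qquad 0\le k\le m-1,
\end{equation}
and let $\alpha(s)=\alpha_k(s)$ for the least $k$ which passes the test
\begin{equation}\label{eq:test}
\alpha_k(s)\,t_{k+1}<1.
\end{equation}
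The index $k=m-1$ always passes. The EBME is
\begin{equation}\label{eq:ebme}
\hxebm=\V\diag\bigl((1-\alpha t_1)_+,\ldots,(1-\alpha t_m)_+\bigr)\V^*\hxls,
\end{equation}
where $\alpha=\alpha(\|\hxls\|^2_{\Q^b})$. It is set to zero when $\hxls={\mathbf 0}$, an event of probability zero which we ignore.

Since $\V$ preserves distances, we may work with $\z=\V^*\x$ and $\hz=\V^*\hxls$. The density of $\hz$ is
\begin{equation}\label{eq:density}
p(\bu)\propto\exp\Bigl(-\frac{\beta}{2}\sum_i\sigma_i|u_i-z_i|^2\Bigr).
\end{equation}
Let $\T=\diag(t_1,\ldots,t_m)$ and $\A=\diag(a_1,\ldots,a_m)$. In these coordinates, the EBME estimates $z_i$ by $(1-\alpha t_i)_+\hat z_i$, with $\alpha=\alpha(\|\T\hz\|^2)$. Inside expectations, $\alpha$ always has this argument. Finally, let
\begin{equation}
\begin{split}
\tau&=\textstyle\sum_i a_i=\tr(\Q^{b/2-1}),\\
\lambda&=\textstyle\max_i a_i=\lamax(\Q^{b/2-1}).
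\end{split}
\end{equation}

\section{The Ellipsoidal Blind Minimax Estimator}
\label{se:ebme}

\subsection{Motivation}

Without its truncation, the EBME would be $\hz-\alpha\T\hz$, whose MSE is
\begin{equation}\label{eq:expand}
R_0=\epsi+\E{\alpha^2\|\T\hz\|^2}-2\E{\alpha\re[(\hz-\z)^*\T\hz]}.
\end{equation}
We need the last expectation to be large. The factor which multiplies $\alpha$ there measures the response of the density to a dilation. Indeed, since $\sigma_ia_i=t_i$, it follows from \eqref{eq:density} that
\begin{equation}\label{eq:score}
\frac{d}{d\theta}\,p(e^{-\theta\A}\bu)\Big|_{\theta=0}=\beta\re[(\bu-\z)^*\T\bu]\,p(\bu).
\end{equation}
It will thus be enough to show that the dilation $e^{\theta\A}$ increases volume faster than it can decrease $\alpha$.

\subsection{Dominance}

The following result contains \cite[Theorem~2]{bme}, in which the inequality \eqref{eq:cond} is assumed to be strict.

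\begin{theorem}\label{th:main}
Let $b$ be any real number. If
\begin{equation}\label{eq:cond}
\tr(\Q^{b/2-1})\ge4\lamax(\Q^{b/2-1}),
\end{equation}
then $\MSE(\hxebm)<\epsi$ for every $\x$. In the complex model, the constant $4$ may be replaced by $2$.
\end{theorem}

The proof uses two lemmas. The first contains all that we need to know about the function $\alpha$.

\begin{lemma}\label{le:mono}
The function $\alpha(s)$ is positive and bounded, and $s\alpha(s)$ is nondecreasing and smaller than $\tau$.
\end{lemma}

\begin{IEEEproof}
Let $k$ be the index selected at $s$. By \eqref{eq:test}, $\alpha t_i<1$ for all $i>k$; in particular, $0<\alpha<1/t_m$. If $k\ge1$, then $k-1$ failed the test, so that $t_k\sum_{i\ge k}a_i\ge s+\sum_{i\ge k}a_it_i$. Canceling $a_kt_k$ gives $\alpha t_k\ge1$, and hence $\alpha t_i\ge1$ for all $i\le k$. Clearing the denominator in \eqref{eq:alpha} therefore yields Pinsker's equation \cite{pinsker80},
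\begin{equation}\label{eq:pinsker}
s\alpha=\sum_{i>k}a_i(1-\alpha t_i)=\sum_{i=1}^m a_i(1-\alpha t_i)_+ .
\end{equation}
The right-hand side is smaller than $\tau$. If an increase in $s$ lowered $s\alpha$, it would also lower $\alpha$. This contradicts \eqref{eq:pinsker}, since lowering $\alpha$ cannot lower the right-hand side.
\end{IEEEproof}

The second lemma takes the place of Stein's.

\begin{lemma}[Dilation]\label{le:dilate}
If $\alpha$ is any positive bounded function for which $s\alpha(s)$ is nondecreasing, then
\begin{equation}\label{eq:cross}
\E{\alpha\re[(\hz-\z)^*\T\hz]}\ge(\tau-2\lambda/\beta)\E{\alpha}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $f(\bu)=\alpha(\|\T\bu\|^2)$ and $\theta\ge0$. The map $e^{\theta\A}$ multiplies $u_i$ by $e^{\theta a_i}$. It thus multiplies volume by $e^{\beta\tau\theta}$, and $\|\T\bu\|^2$ by a factor between $1$ and $e^{2\lambda\theta}$. Since $s\alpha(s)$ is nondecreasing, $f(e^{\theta\A}\bu)\ge e^{-2\lambda\theta}f(\bu)$. A change of variables now gives
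\begin{align}
\int f(\bu)\,p(e^{-\theta\A}\bu)\,d\bu
&=e^{\beta\tau\theta}\int f(e^{\theta\A}\bu)\,p(\bu)\,d\bu\notag\\
&\ge e^{(\beta\tau-2\lambda)\theta}\E{\alpha}.\label{eq:dilate}
\end{align}
Equality holds at $\theta=0$, so the right derivatives at $0$ of the first and last expressions obey the same inequality. The first may be differentiated under the integral sign, because $f$ is bounded and the $\theta$-derivative of $p(e^{-\theta\A}\bu)$ has Gaussian decay, uniformly for $0\le\theta\le1$. Using \eqref{eq:score} and dividing by $\beta$, we obtain \eqref{eq:cross}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{le:mono}, $\alpha^2\|\T\hz\|^2<\tau\alpha$. Substituting this bound and \eqref{eq:cross} into \eqref{eq:expand}, we have
\begin{equation}\label{eq:bound}
R_0<\epsi-(\tau-4\lambda/\beta)\E{\alpha}\le\epsi.
\end{equation}

Baranchik's sign argument \cite{baranchik64} shows that truncation does no harm. With $h_i=(\alpha t_i-1)_+$, replacing the gain $1-\alpha t_i$ by its positive part subtracts
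\begin{equation}
|h_i\hat z_i+z_i|^2-|z_i|^2\ge2h_i\re(z_i^*\hat z_i)
\end{equation}
from the squared error. The reflection $\hat z_i\mapsto-\hat z_i$ leaves $h_i$ unchanged, and so reverses the sign of the right-hand side. Of two reflected points, the one with $\re(z_i^*\hat z_i)>0$ has the larger density \eqref{eq:density}. Hence the right-hand side has nonnegative mean, and $\MSE(\hxebm)\le R_0<\epsi$.
\end{IEEEproof}

\section{Relation to Stein-type Estimation}
\label{se:js}

A separate calculation is used in \cite{bme} for the scalar-gain rules
\begin{equation}
\hx_c=\Bigl(1-\frac{\epsi}{c+\|\hxls\|^2}\Bigr)\hxls,\qquad c\ge0.
\end{equation}
The choice $c=\epsi$ is the spherical blind minimax estimator, and $c=0$ is the balanced estimator, which extends Stein's rule to colored noise. The next result comprises Theorems~1 and~3 and Proposition~1 of \cite{bme}. It requires no further calculation.

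\begin{theorem}\label{th:scalar}
Let $\epsmax=\lamax(\Q^{-1})$. If $\epsi>4\epsmax$, then $\MSE(\hx_c)<\epsi$ for every $\x$ and every $c\ge0$.
\end{theorem}

\begin{IEEEproof}
Take $b=0$, so that $\tau=\epsi$ and $\lambda=\epsmax$. For $c>0$, the function $\alpha(s)=\epsi/(c+s)$ has the properties listed in Lemma~\ref{le:mono}, and only these were used to derive \eqref{eq:bound}. Thus
\begin{equation}
\MSE(\hx_c)<\epsi-(\epsi-4\epsmax)\E{\frac{\epsi}{c+\|\hxls\|^2}}.
\end{equation}
The right-hand side is below $\epsi$ and decreases as $c\downarrow0$, so the case $c=0$ follows from Fatou's lemma.
\end{IEEEproof}

\section{Discussion}
\label{se:discuss}

Our proof shares with that of \cite{bme} the expansion \eqref{eq:expand} and the comparison with the untruncated estimator. The main difference lies in the cross term. In \cite{bme}, the data are whitened, each component of the estimator is differentiated, Stein's lemma is applied, the results are reassembled into quadratic forms in several powers of $\Q$, and a ratio of these forms is bounded. All of these steps are replaced by \eqref{eq:dilate}. The positive-part proposition of \cite{bme}, proved there by conditioning twice, reduces to a single reflection, and its strictness is not needed.

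A question of regularity disappears as well. In the preprint of \cite{bme}, the functions to which Stein's lemma is applied are said to be discontinuous where $k$ changes, and these points are disregarded because they have probability zero. That reason is insufficient: for a standard normal $u$ and $g=\sgn$, we have $\E{ug(u)}>0$ although $g'=0$ almost everywhere. The step can be repaired, since \eqref{eq:pinsker} implies that $1/\alpha$ is in fact continuous and piecewise linear in $s$. Lemma~\ref{le:dilate} calls for no such verification.

Another proof could be assembled from general results on Baranchik-type estimators. In the real model, Tan's theorem \cite[Theorem~1]{tan15} gives
\begin{equation}
R_0\le\epsi+\E{\alpha\,(\alpha\|\T\hz\|^2-2\tau+4\lambda)}
\end{equation}
whenever $s\alpha(s)$ is nonnegative, nondecreasing, and almost differentiable in the sense of \cite{stein81}. This is equivalent to \eqref{eq:cross}, so we do not claim that inequality as new. Such a proof would still need Lemma~\ref{le:mono} and the sign argument, and in addition a check of differentiability and the proof of the general theorem. Our contributions are the observation that the EBME belongs to this class, and the direct derivation of \eqref{eq:cross} from \eqref{eq:dilate}. The device of differentiating a rescaled integral is itself classical, being the usual way to derive virial identities. For smooth $f$, differentiating the equality in \eqref{eq:dilate} recovers Stein's identity for the vector field $f(\bu)\T\bu$.

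One might try to dispense with the sign argument by showing that Stein's unbiased risk estimate for the EBME itself never exceeds $\epsi$. This is false in general. In the real model, take $b=2$ and $\Q=\diag(N,N,N,N,1)$ with $N>32$, so that $\tau=5$ and $\lambda=1$. Write the EBME as $\hz-\bg(\hz)$. Near $\bu=(0,0,0,0,1)$ we have $k=4$, $g_i=u_i$ for $i\le4$, and $g_5=u_5/(1+\|\T\bu\|^2)$. At that point, the unbiased estimate of $\MSE(\hxebm)-\epsi$ is
\begin{equation}
\|\bg\|^2-2\sum_i\frac{1}{\sigma_i}\frac{\partial g_i}{\partial u_i}=\frac14-\frac8N>0.
\end{equation}

\section{Conclusion}
\label{se:conclu}

We have derived the dominance of the EBME over LS from three facts: the product $s\alpha(s)$ is nondecreasing and below $\tau$, a dilation turns this monotonicity into a bound on the cross term, and truncating negative gains cannot raise the MSE. The estimator enters the argument only through the first of these. Any other rule for choosing the size of the ellipsoid is therefore covered as soon as the properties in Lemma~\ref{le:mono} are verified for it.

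\end{document}
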